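# Counting split hyperplane sections of $K3$-surfaces by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev determined, by computer enumeration, the maximal number of hyperplane sections of a smooth polarized $K3$-surface that are unions of lines. We prove his sharp bounds without a computer in degrees $6$, $8$, $12$ and in all degrees from $16$ on, and we shorten the argument for quartics. We do not recover the bounds in degrees $10$ and $14$, nor his enumeration of graphs and configurations.

## 1. Introduction

A line either lies in a given hyperplane or crosses it once. Thus a hyperplane section made of lines controls all other lines on a surface, and Segre [Se] built his count of lines on quartics on this remark. One may also count these sections themselves.

Let $X\subset\mathbb P^{d+1}$ be a smooth complex $K3$-surface embedded by a complete linear system $|h|$, and put $n=h^2=2d$. Following [D1], a *split hyperplane section*, or *fragment*, is a set of $n$ distinct lines with sum $h$.

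**Problem 1.1** (Dolgachev, see [D1]). How large can the number $M$ of fragments be for a given $n$?

Degtyarev [D1] solved the problem. For $n\ge6$, his proof lists by computer all configurations spanned by fragments, of which there are $9235$ for sextics and $860$ for octics. We know of no other proof. We establish the following part of his theorem with no such lists and no computer-assisted input.

**Theorem 1.2** (see §2.4). *For the degrees below, the maximum of $M$ is as shown.*

| $n$ | 6 | 8 | 12 | 16 | 18 | 20 | 22 | 24 | 26 | 28 | $\ge30$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\max M$ | 76 | 80 | 90 | 24 | 3 | 4 | 1 | 1 | 0 | 1 | 0 |

**This falls short of the full main theorem of [D1].**

- We do not prove the maxima $16$ and $12$ in degrees $10$ and $14$.
- We do not compute the numbers of combinatorial types of fragments and of their unions, which are tabulated there.
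- The maximum $72$ for quartics is proved in §3, but that proof still quotes the computer-assisted paper [DIS]. Nothing else depends on §3.
- The maximum $72$ for double planes is the theorem of [D3], to which we add nothing.

Section 2 collects the tools, and §§3–7 treat the degrees in increasing order.

### 1.1. Earlier work

Lemma 2.1 and the use of germs come from [D1]. Lemma 2.2 is Segre's count, summed over all fragments.

From [D2] we borrow the sorting of graphs by girth, their division into fibers and sections, and the intrinsic polarization, of which Lemma 2.3 is a variant. Bounds on valencies and the large extremal configurations of lines are also found there; we reprove what we use.

The equation of the extremal sextics is due to Degtyarev and Rams [DR]. Counting collinear triples by the group law of a cubic is familiar from the orchard problem [BGS]. The reduction modulo $2$ in §5 follows the method of even sets, cf. [Be]. The elliptic curves in §7.2 are those of Hirzebruch [Hi].

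## 2. Split hyperplane sections

### 2.1. Preliminaries (see [Hu, SD])

A set of lines is identified with its adjacency graph and with its sum in $NS(X)$. Cycles are always induced. The *degree* of a class is its product with $h$, and a *root* is a class of square $-2$. We use the following standard facts.

- The lattice $NS(X)$ is even, hyperbolic, of rank at most $20$, and primitive in $H^2(X;\mathbb Z)\cong3\mathbf U\oplus2\mathbf E_8$. The Hodge inequality reads $nw^2\le(\deg w)^2$.
- No root has degree $0$. A root of degree $1$ is a line, and a root of degree $2$ is a reduced conic. Distinct lines have product $0$ or $1$.
- The moving part of a linear system of positive dimension has degree at least $3$. Hence no isotropic class has degree $1$ or $2$, and an isotropic class of degree $3$ is a *pencil*, that is, the fiber class of an elliptic fibration.
- An affine Dynkin diagram of lines supports a full fiber of a pencil. Pencils are primitive, and the Euler numbers of the fibers add up to $24$.

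A line $s$ is a *section* of a pencil $F$ if $F\cdot s>0$. It is *simple* if $F\cdot s=1$.

The space $F^\perp/F$ is negative definite, of dimension at most $18$. Consider several mutually orthogonal sets of fiber components, each a cycle of length $m$ or a chain of $m-1$ curves ($m$ may vary). Let two distinct simple sections $s,s'$ meet each set, in components at distance $k$. Project $s-s'$ orthogonally to all these curves. The negative of the square of the projection is the *height* (cf. [Sh])
$$4+2\,s\cdot s'-\sum\frac{k(m-k)}m\ \ge\ 0.\tag{2.1}$$

### 2.2. Intersections of fragments

Assume that $M>0$, and let $\Gamma$ be the union of all fragments. For $v\in\Gamma$, let $\operatorname{val}v$ be its valency in $\Gamma$ and $\operatorname{mult}v$ the number of fragments containing it.

**Lemma 2.1.** *A fragment $\Sigma$ is a cubic graph, and any other line meets exactly one line of $\Sigma$. If $\Sigma'\ne\Sigma$ is a fragment, all valencies of the graph $\Sigma\smallsetminus\Sigma'$ are at least $2$. In particular, this graph contains a cycle.*

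*Proof.* The first sentence restates $v\cdot\Sigma=1$. Applied to $\Sigma'$, it shows that a line of $\Sigma\smallsetminus\Sigma'$ has at most one neighbor in $\Sigma\cap\Sigma'$. ∎

**Lemma 2.2.** *For each fragment, $|\Gamma|=\sum_{v\in\Sigma}(\operatorname{val}v-2)$. Moreover,*
$$M\le\max_{v\in\Gamma}\ (\operatorname{val}v-2)\operatorname{mult}v .$$

*Proof.* The identity is $h\cdot\Gamma=\Sigma\cdot\Gamma$. Summing it over all fragments shows that $M$ is the average of $(\operatorname{val}v-2)\operatorname{mult}v$ over $\Gamma$. ∎

### 2.3. Pencils

**Lemma 2.3.** (1) *Let $w$ be a positive rational combination of lines, with $w\cdot v\ge1$ for each of them. Then $n\le\deg w$, and equality implies $w=h$.*

(2) *Let $F$ be a pencil of degree $g$ and $G$ a set of lines with $\sigma=F\cdot G>0$. Then $n\le2g+2g^2/\sigma$. In the case of equality, the sections $s\in G$ are simple and disjoint, and $h=(1+2g/\sigma)F+(g/\sigma)\sum s$.*

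*In particular, $n\le4g$ whenever a fragment exists.*

*Proof.* In (1) we have $w^2\ge\deg w$, and the Hodge inequality applies. For (2), put
$$w=\Bigl(1+\frac{2g}\sigma\Bigr)F+\frac g\sigma\sum_{s\in G}(F\cdot s)\,s .$$
Then $w\cdot F\ge g$, and $w\cdot s\ge F\cdot s$ for each section $s\in G$. So again $w^2\ge\deg w=2g+2g^2/\sigma$. If $w=h$, the equalities $w\cdot s=1$ make the sections simple and disjoint. For the last claim, take a fragment for $G$. ∎

This proof works for any smooth rational curves of degree $1$ with respect to a class $h$ of square $n>0$, ample or not.

Fix a pencil $F$ of degree $g$. The *trace* of a fragment is the set of sections in it. Each connected component of the rest of the fragment lies in a fiber, so it sends at most $g$ edges to the trace. Therefore:

**(2.2)** Such a component is either a $g$-cycle, sending $g$ edges to the trace, or a tree with $m\le g-2$ vertices, sending $m+2$ edges.

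Let $\{a_i\}$ be a cycle which is a fiber. Put $x_i=1$ if $a_i\in\Sigma$ and $x_i=0$ otherwise. Since $a_i\cdot\Sigma=1$, the number of lines of the trace meeting $a_i$ is
$$1+2x_i-x_{i-1}-x_{i+1}.\tag{2.3}$$

**Lemma 2.4.** *All fragments with a given trace contain the same number $j<n/g$ of cycles that are fibers. There are at most $\binom tj$ such fragments, for some $t$ with*
$$t\le24/g,\qquad t\le j-3+\max\operatorname{val}.$$
*If $F\cdot\Gamma=g$, all fragments have the same trace.*

*Proof.* If $\Sigma,\Sigma'$ have the same trace, then $\Sigma\smallsetminus\Sigma'$ and $\Sigma'\smallsetminus\Sigma$ are unions of cycles that are fibers, by Lemma 2.1. So the fragments in question differ only in the choice of $j$ cycles among the $t$ that occur in them. The Euler number gives $tg\le24$. A section in $\Sigma$ meets each of the $t-j$ cycles outside $\Sigma$, which gives the second inequality. Finally, if $F\cdot\Gamma=g=F\cdot\Sigma$, every section in $\Gamma$ lies in $\Sigma$. ∎

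### 2.4. Idea of the proof of Theorem 1.2

The upper bounds come from counting fragments through a line (Lemma 2.2), fragments with a given trace (Lemma 2.4), or short cycles in fragments. The extremal sextics and octics are given by equations. The remaining examples rest on the next lemma.

**Lemma 2.5.** *Let $G$ be a set of smooth rational curves on a $K3$-surface. Assume that $G$ is the union of distinct subsets $\Sigma_1,\dots,\Sigma_r$ of size $n\ge10$, with $\Sigma_i\cdot v=1$ for all $i$ and all $v\in G$. Then some smooth $K3$-surface of degree $n$ has at least $r$ fragments.*

*Proof.* Take a very general small deformation in which the classes of $G$ stay algebraic. The curves persist and now span $NS\otimes\mathbb Q$. Hence all $\Sigma_i$ have the same nef class $h$. An irreducible curve orthogonal to $h$ would be orthogonal to all of $G$, so $h$ is ample.

By [SD], an ample class of square at least $10$ is very ample unless some pencil has degree at most $2$. The inequality $n\le4g$ excludes this. ∎

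## 3. Quartics ($h^2=4$)

**Proposition 3.1.** *A smooth quartic with $N$ lines has $M\le N(N+8)/48$.*

*Proof.* Two planes through a line $v$ share no other line, so $3\operatorname{mult}v\le\operatorname{val}v$. By Lemma 2.2, $\sum_{v\in\Sigma}\operatorname{mult}v\le(N+8)/3$ for each fragment. Summing over $\Sigma$ and using the Cauchy–Schwarz inequality, we get
$$(4M)^2\le N\sum_v(\operatorname{mult}v)^2\le NM(N+8)/3.\qquad∎$$

Thus $M\le69$ if $N\le54$. By the classification in [DIS] (see Table 1 there), only six configurations have $N>54$. The multiplicities of their lines, with exponents denoting repetition, are
$$6^{16}4^{48},\quad6^{10}4^{30}3^{20},\quad4^{60},\quad4^{40}2^{16},\quad4^{32}3^{24},\quad4^{24}3^{32}.$$
These give $M=72,60,60,48,50,48$, so the maximum is $72$. The classification of quartics with more than $48$ lines, used in [D1], is not needed for this bound.

## 4. Sextics ($h^2=6$)

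A fragment is a prism or $K(3,3)$. The surface is the intersection of a quadric $Q$ with a cubic, and $Q$ is smooth along $X$. There are two cases.

- The quadric is smooth. It contains no plane, so $X$ has no triangles and no prisms.
- The quadric is a cone over $\mathbb P^1\times\mathbb P^1$. Its planes cut out two pencils with $F_1+F_2=h$. The lines form two families $L_1,L_2$, where $L_i$ consists of fiber components of $F_i$. These are simple sections of the other pencil.

In the second case, a fragment has three lines in each family. Three lines of one family never form an induced path. Hence the two parts of a $K(3,3)$ lie in different families.

### 4.1. Projection from a line

Fix a line $x$, and let $c(x)$ be the number of fragments $K(3,3)$ through it. The hyperplanes tangent to $Q$ along $x$ have a common plane $\Pi$.

If $Q$ is smooth, then $\Pi\cap X=x$ as a set, and we put $C=0$. Otherwise, $\Pi\cap X=x+C$ is the fiber containing $x$. Let $y_1,\dots,y_k$ be the lines that meet $x$ and are not in $\Pi$.

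**Lemma 4.1.** (1) *One has $k\le9$. If $Q$ is a cone and $x\in L_1$, then either $k\le7$, or $k=9$ and*
$$3x+y_1+\dots+y_9=F_1+3F_2.\tag{4.1}$$

(2) *One has $c(x)\le2,4,5,10$ for $k\le5,6,7,9$, respectively.*

*Proof.* The projection $\pi\colon X\to\mathbb P^2$ from $x$ is given by $|h-x|$ and has degree $2$. Let $o$ be the image of $\Pi$. A point $p\in x$ is sent to the line through $o$ that represents $T_pQ$, and this line determines $p$. Since $(h-x)\cdot x=3$, the line $x$ maps birationally onto a cubic $K$ with a double point at $o$.

A plane through $x$ other than $\Pi$ cuts $Q$ in $x$ and one more line. So the contracted curves are the components of $C$ and the lines $y_i$. The latter go to distinct smooth points of $K$.

(1) Let $\bar x$ be the image of $x$ under the covering involution. The divisor $x+\bar x$ differs from $\pi^*K$ by contracted curves. Intersecting with these curves gives
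$$x+\bar x=3(h-x)-\sum y_i-2C,\qquad x\cdot\bar x=11-k-2\,x\cdot C .$$
If $Q$ is a cone, then $x\cdot\bar x=7-k$. Hence $k\le7$ unless $\bar x=x$, in which case $k=9$ and (4.1) holds.

If $Q$ is smooth, $\pi$ is finite over $o$. The branch curve is then not singular at $o$, so it does not contain $K$, and $\bar x\ne x$. The scheme $\pi^{-1}(o)$ has length $2$ and lies in $x$, because $o$ is a double point of $K$. Being invariant, it also lies in $\bar x$. Thus $11-k\ge2$.

(2) A fragment $K(3,3)$ through $x$ gives a collinear triple among our $k$ points, and the triple determines the fragment. The smooth part of $K$ is the group $\mathbb C$ or $\mathbb C^*$, in which collinear triples have sum zero. Two triples share at most one point. This alone gives the bounds $2,4,8$ for $k\le5,6,8$.

Suppose that there are at least $6$ triples on $7$ points, or at least $11$ on $9$ points. The uncovered pairs form a graph with even valencies and $0$ or $3$ edges. After adding at most one triple, we therefore get a Steiner triple system: the Fano plane or the affine plane over $\mathbb F_3$.

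In the Fano plane, the four points off the added line (off any line, if none was added) satisfy $a+b=c+d$, $a+c=b+d$, $a+d=b+c$. This produces three elements of order $2$.

In the affine plane, comparing two parallel classes shows that the added line also has sum zero. Summing over the four lines through a point $a$ then gives $3a=0$ for all nine points.

Neither is possible in $\mathbb C$ or $\mathbb C^*$. ∎

If $Q$ is smooth, Lemma 2.2 now gives $M\le7\cdot10=70$.

### 4.2. Sextics on a cone

Let $F_i$ have $p_i$ triangles and $q_i$ fibers containing exactly one line. We call the latter lines *single*. Then $3p_i+2q_i\le24$, and there are $p_1p_2$ prisms. The next two lemmas give $M\le36+40=76$.

**Lemma 4.2.** *One has $p_i\le6$.*

*Proof.* In coordinates $(z:t_iu_j)$ on the cone, $X$ is given by $z^3+Az+B=0$. Here $A$ and $B$ have bidegrees $(2,2)$ and $(3,3)$ in $(t,u)$.

The fiber over $t$ splits into lines if and only if $A=-3PR$ and $B=P^3+R^3$ for some linear forms $P,R$ in $u$. With subscripts denoting derivatives in $u_0,u_1$, this implies
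$$A_{00}B_{11}-2A_{01}B_{01}+A_{11}B_{00}=0,\qquad3\operatorname{Hess}B=4A\operatorname{Hess}A .$$
(By covariance, it suffices to check $P=u_0$, $R=u_1$.)

Conversely, these equations make the fiber split. If $\operatorname{Hess}A\ne0$, we may take $A=-3u_0u_1$, and they give $B=\alpha u_0^3+\alpha^{-1}u_1^3$. If $\operatorname{Hess}A=0$, they make $A$ and $B$ multiples of the square and the cube of one linear form.

The equations have degrees $5$ and $6$ in $t$. Seven split fibers would thus force all fibers to split, which is absurd. ∎

Call a line *special* if it has $k=9$. Let $x\in L_1$ be special, and let $x'\in L_1$ lie in another fiber. By (4.1), $x'$ meets exactly three of the $y_i$. Subtracting $x$, $x'$ and these three lines from $h$ leaves a root of degree $1$, which completes a $K(3,3)$. Hence:

**(4.2)** The fragments $K(3,3)$ through a special line $x\in L_1$ partition into pairs the lines of $L_1$ outside the fiber of $x$.

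**Lemma 4.3.** *There are at most $40$ fragments $K(3,3)$.*

*Proof.* Their number is $\frac13\sum_{x\in L_1}c(x)$. If each triangle of $L_1$ contributes at most $15$ to the sum, the sum is at most $15p_1+10q_1\le120$. The same holds for $L_2$. So assume that each family has a triangle contributing more than $15$.

By Lemma 4.1, such a triangle in $L_1$ contains a special line $x$. By (4.1), a line of $L_2$ disjoint from $x$ meets some $y_i$, so it is not single. Hence $p_2+q_2=9$, and the other two lines of the triangle have $k=p_2$. Since $10+2+2<15$, we get $p_2=6$ and $q_2=3$. By symmetry, $p_1=6$ and $q_1=3$.

Let $U$ be the sum of the three single lines of $L_1$. Adding up the nine fragments in (4.2) gives
$$9h=9x+5F_1+U+\sum m_iy_i,\qquad m_i\in\mathbb Z .$$
In view of (4.1), this reads $\sum(m_i-3)y_i=F_1-U$. The lines $y_i$ are disjoint. Taking degrees and squares, we find $\sum(m_i-3)=0$ and $\sum(m_i-3)^2=3$. But these two sums must have the same parity. ∎

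### 4.3. Sharpness

Consider the sextic of [DR],
$$z^3-3\lambda\,t_0t_1u_0u_1\,z+(t_0^3+t_1^3)(u_0^3+u_1^3)=0,$$
with $\lambda$ general. It is smooth along the base locus of the family, hence smooth by Bertini's theorem. Its fibers are in Hesse form: $F_1$ has six triangles, at $(t_0^3+t_1^3)^2=\lambda^3t_0^3t_1^3$, and three single lines, at $t_0^3+t_1^3=0$. The same holds for $F_2$. This gives $36$ prisms.

The six single lines form the fragment $z=0$. Each of them has $k=6+3$, so it is special. By (4.2), there are $1+3\cdot9=28$ fragments containing a single line of $L_1$.

Next, let $(\alpha,\beta)$ be one of the six solutions of $\alpha\beta=\lambda$, $\alpha^3+\beta^3=\lambda^3$. On the hyperplane $z=-\alpha t_0u_0-\beta t_1u_1$, the equation becomes
$$\bigl((1-\alpha^3)t_0^3+t_1^3\bigr)\bigl(u_0^3+(1-\beta^3)u_1^3\bigr)=0 .$$
This is a $K(3,3)$ without single lines. Exchanging $u_0$ and $u_1$ gives six more. The total is $36+28+12=76$.

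## 5. Octics ($h^2=8$)

### 5.1. Octics with a pencil $F$ of degree 3

All sections are simple. Indeed, the Hodge inequality for $F+s$ gives $F\cdot s\le2$, and equality would mean $h=2(F+s)$, contrary to $h\cdot s=1$. Two sections $s,s'$ are disjoint, since otherwise $h-2F-s-s'$ is a root of degree $0$. By Lemma 2.3, there are at most nine sections.

By (2.2), a fragment consists of three sections, a triangle, and two fiber components $x_1,x_2$ meeting all three sections. By Lemma 2.1, any two of the sections determine $x_1,x_2$, and these determine the third section. So at most $\binom92/3=12$ triples occur.

Besides the two fibers containing $x_1$ and $x_2$, there are at most $\lfloor(24-4)/3\rfloor=6$ triangles. Thus $M\le72$.

### 5.2. The other octics

Assume now that no isotropic class has degree $3$. Then there are no triangles. There is also no subgraph $K(2,3)$, as $h-K(2,3)$ would be such a class. A fragment is a triangle-free cubic graph on eight vertices, that is, the cube or the Wagner graph. Each of these splits into two quadrangles in at least two ways.

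Every isotropic class $F$ of degree $4$ is a pencil, and so is $h-F$. Hence $F\cdot v\in\{0,1\}$ for each line $v$. If $F'\ne F,h-F$ is another such class, then $F\cdot F'=2$. Indeed, $F\cdot F'$ and $(h-F)\cdot F'$ are positive with sum $4$, and a product equal to $1$ would give a root of degree $0$.

Let a line $\ell$ meet the lines $a_1,\dots,a_k$. The class $C=3\ell+\sum a_i-h$ has square $2k-16$ and degree $k-5$. Eight neighbors would thus give an isotropic class of degree $3$, so $k\le7$.

Define a graph $G_\ell$ on $\{1,\dots,k\}$ by joining $i$ and $j$ when $a_i,a_j$ have a common neighbor $m_{ij}\ne\ell$. Such a neighbor is unique.

The *germ* of a fragment through $\ell$ is the triple of indices of the $a_i$ in it. The remaining four lines of the fragment send six edges to these $a_i$, at most two each. So a germ contains at least two edges of $G_\ell$. By Lemma 2.1, two fragments with the same germ share six lines, and hence coincide.

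Consequently, $(\operatorname{val}\ell-2)\operatorname{mult}\ell\le4\binom63=80$ whenever $\operatorname{val}\ell\le6$.

Suppose that $k=7$. Then $C$ is a conic orthogonal to $\ell$ and to all $a_i$. Any other line $m$ satisfies
$$m\cdot C=m\cdot(a_1+\dots+a_7)-1.\tag{5.1}$$
Let $\mathcal F$ be the set of pencils of degree $4$ orthogonal to $\ell$. For $F\in\mathcal F$, put $I(F)=\{i\mid F\cdot a_i=0\}$. The fiber through $\ell$ has degree $4$, so $|I(F)|\le2$. The pencils with $|I(F)|=2$ correspond bijectively to the edges of $G_\ell$.

**Lemma 5.1.** *An index $i$ lies in $I(F)$ for at most three $F\in\mathcal F$. In particular, all valencies of $G_\ell$ are at most $3$.*

*Proof.* Given four such pencils, put $F_5=2(h+\ell+a_i)-F_1-\dots-F_4$. This class is isotropic, has degree $4$, and is orthogonal to $\ell$ and $a_i$. For $j\ne i$ we have $a_j\cdot(F_1+\dots+F_5)=4$. So each of the six indices $j\neq i$ lies in one of the five sets $I(F_r)$. But each of these sets has room for only one index besides $i$. ∎

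**Lemma 5.2.** *If $C$ is reducible, then $\operatorname{mult}\ell\le16$.*

*Proof.* Let $C=c+c'$. By (5.1), $c$ and $c'$ meet no $a_i$, and each $m_{ij}$ meets exactly one of them. This colors the edges of $G_\ell$ in two colors. As there is no $K(2,3)$, a vertex has at most two edges of each color.

By Lemma 5.1, at most $7\cdot2$ germs contain edges of both colors.

If a germ contains two edges of the color $c$, then $c$ belongs to the fragment. Since $c$ meets no $a_i$, the germ is a triangle of this color. Monochromatic triangles are disjoint, so there are at most two of them. ∎

**Lemma 5.3.** *If $C$ is irreducible, then $|\mathcal F|\le10$.*

*Proof.* No line has negative product with $C$. In particular, $G_\ell$ has no triangle: for a triangle $123$, the class
$$h-\ell-a_1-a_2-a_3-m_{12}-m_{13}-m_{23}$$
would be such a line.

Suppose that $\mathcal F$ contains eleven pencils. Together with $h$, they have only even products. So they span a totally isotropic subspace of $H^2(X;\mathbb F_2)$, of dimension at most $11$, and there is a relation modulo $2$. Multiplying by $\ell$ shows that it does not involve $h$.

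Thus some set $S$ of $s\le11$ pencils has sum $2w$, with $w\in NS(X)$. Since $w^2=s(s-1)/2$ is even, $s\in\{1,4,5,8,9\}$. Let $d_i\le3$ be the number of $F\in S$ with $i\in I(F)$, so that $w\cdot a_i=(s-d_i)/2$.

- If $s=1$, then $w$ is isotropic of degree $2$.
- If $s=4$, then $w-h$ is a root of degree $0$.
- If $s=5$, then $w-h-\ell$ is a line meeting $\ell$, say $a_i$. Multiplying by $a_i$ gives $d_i=5$.
- If $s=8$, then $z=2h+\ell-w$ is a line disjoint from $\ell$, with $z\cdot a_i=d_i/2-1<1$ for all $i$. Hence $z\cdot C=-1$.
- If $s=9$, then $z=w-2h-\ell$ is a line disjoint from $\ell$, with $d_i=3-2\,z\cdot a_i$. Since $\sum d_i\le18$, it meets two of the $a_i$, say $z=m_{12}$, and $\sum d_i=17$. The pencil $F$ of the edge $12$ has $F\cdot z=0$, so $F\cdot w=8$ and $F\in S$. The other seven edges in $S$ then lie on five vertices, which forces a triangle.

Each case is impossible. ∎

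If $C$ is reducible for every line of valency $7$, Lemmas 2.2 and 5.2 give $M\le80$. Otherwise, by Lemma 5.3, there are at most ten pairs $\{F,h-F\}$ of pencils of degree $4$.

We claim that if $h-F$ has a quadrangle $\Phi$, then $F$ has at most four quadrangles. With five, a line $\ell'\in\Phi$ would have two neighbors $a_1,a_2$ in $\Phi$ and five more in these quadrangles. All five triples $\{1,2,j\}$ would be germs at $\ell'$. So each $j$ would be joined to $1$ or $2$ in $G_{\ell'}$. Since $12$ is an edge, this contradicts Lemma 5.1.

Thus there are at most $10\cdot4\cdot4$ splittings of fragments into two quadrangles. Each fragment has at least two, so $M\le80$.

### 5.3. Sharpness

Let $f$ be a polynomial of degree $6$ with distinct roots $\alpha_1,\dots,\alpha_6$. The classical Kummer octic $\sum x_i^2=\sum\alpha_ix_i^2=\sum\alpha_i^2x_i^2=0$ is smooth and contains the $32$ lines
$$x_i=\pm(s+\alpha_it)/\sqrt{f'(\alpha_i)} .$$
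Choose three indices and fix their signs up to a common factor. The three chosen coordinates satisfy a linear relation, so the eight corresponding lines lie in a hyperplane. This gives $\binom63\cdot4=80$ fragments.

## 6. The polarization $h^2=12$

### 6.1. The bound

If there is a pencil $F$ of degree $3$, then $F\cdot\Gamma=3$ by Lemma 2.3, and $M\le\binom83=56$ by Lemma 2.4.

Assume that there is no such pencil. Then all valencies are at most $5$, since six neighbors $a_i$ of a line $\ell$ would give the isotropic class $h-3\ell-\sum a_i$ of degree $3$.

Suppose that $\Gamma$ contains a quadrangle $F$. Its sections are simple, since $h-2K(2,3)$ would be isotropic of degree $2$. Let $s_i\in\{1,2,3\}$ be the number of sections in $\Gamma$ at the $i$-th vertex. Lemma 2.3 gives $\sum s_i\le8$. By (2.3), a trace is distributed among the vertices as $(1,1,1,1)$, $(2,2,0,0)$ or $(3,0,1,0)$, up to rotation.

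- Let $\sum s_i\le7$. Up to symmetry, $(s_i)$ is dominated by $(2,2,2,1)$, $(3,2,1,1)$ or $(3,1,2,1)$. These allow $10$, $10$ and $8$ traces. By Lemma 2.4, $M\le10\binom42=60$.
- Let $\sum s_i=8$. By the equality case of Lemma 2.3, the sections are disjoint and all $s_i=2$. There are at most $20$ traces, and disjointness forces $j\le1$ in Lemma 2.4. So $M\le20\cdot3=60$.

There remains the case where $\Gamma$ has girth at least $5$. We count pentagons.

*A path $v_1v_2v_3$ lies in at most two pentagons.* Suppose that it lies in three, and let $P$ be one of them. The other two, with $v_2$ removed, form a hexagon $H$ with $P\cdot H=4$. Then $h-P-H$ is a root of degree $1$ whose product with $v_2$ is $-1$, which is impossible.

Since $|\Gamma|\le36$ by Lemma 2.2, there are at most $36\cdot\binom52\cdot2/5=144$ pentagons.

*A pentagon $P$ lies in at most five fragments.* The graph $\Sigma\smallsetminus P$ has five bivalent vertices, the sections, and two trivalent ones. By the girth, it consists of three paths of lengths $2,3,3$ with common ends. So it contains two disjoint edges between sections, and they lie over two disjoint diagonals of $P$. By the previous claim, a diagonal determines its edge. There are five pairs of disjoint diagonals, and nine lines determine a fragment by Lemma 2.1.

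*A fragment contains at least eight pentagons.* For $v\in\Sigma$, six vertices of $\Sigma$ are at distance $2$ from $v$, and two are farther. The six have twelve edge ends not leading towards $v$, and at most six of these lead to the two far vertices. So there are at least three edges among the six, and $v$ lies in at least three pentagons. Finally, $12\cdot3/5>7$.

Altogether, $M\le144\cdot5/8=90$.

### 6.2. Sharpness

Extend the positive definite lattice $4\mathbf A_4\oplus\mathbf A_1\oplus[30]$ by the glue vectors
$$T=(1,1,2,2;0;0),\qquad P=(1,-1,-1,1;1;\tfrac1{10}).$$
The result $W$ is even, of determinant $15$. A nonzero word in $\mathbb F_5^4$ spanned by the first parts of $T$ and $P$ has at least three nonzero entries. It follows that $W$ has no new roots.

By [Ni], an even hyperbolic lattice of rank $20$ with cyclic discriminant group embeds primitively in the $K3$-lattice. Hence $\mathbf U\oplus W(-1)$ is the Néron–Severi lattice of an elliptic $K3$-surface. This surface has four pentagonal fibers, a fiber with two components, a section $T$ of order $5$, and a section $P$ of height $3/10$.

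Let $G$ consist of the following $36$ curves, where $j\in\mathbb F_5$ and $m\in\mathbb F_5^*$:

- the sections $a_j=jT$ and $c_j^\pm=jT\pm P$;
- the twenty components $b_{m,j}$ of the pentagons;
- the identity component $\ell$ of the remaining reducible fiber.

The pentagons contribute to (2.1) the amounts $16/5$ for $P+jT$ and $24/5$ for $2P$. For $j\ne0$, they contribute $4$ for $jT$ and $14/5$ for $2P+jT$. So, with the pentagons labeled $m=1,-1,2,-2$, the edges of $G$ are
$$\ell\sim a_j,\quad a_j\sim b_{m,j},\quad b_{m,j}\sim b_{m,j+m},\quad c_j^\pm\sim b_{m,j\pm m},\quad c_j^+\sim c_j^- .$$
The graph $G$ is $5$-regular. The vertices $\ell,a_0,a_{\pm1}$ are completed to a cubic subgraph on twelve vertices by each of three sets:

- $c_0^+$, $c_0^-$, and the six $b_{m,j}$ with $m=\pm1$, $j=0,\pm1$;
- $c_2^+$, $c_{-2}^-$, $b_{-1,0}$, $b_{-1,\pm1}$, $b_{2,\pm1}$, $b_{-2,0}$;
- the image of the previous set under $m\mapsto-m$, $c^+\leftrightarrow c^-$.

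The affine group of $\mathbb F_5$ acts on $G$, transitively on the triples of the $a_j$. So $\ell$ lies in at least $30$ such subgraphs $\Sigma$. Each has $\Sigma^2=12$ and $\Sigma\cdot G=36$, while $G^2=108$. By the Hodge index theorem, $G=3\Sigma$ in $NS$. Hence $\Sigma\cdot v=1$ for all $v\in G$.

It remains to see that $G$ is vertex-transitive. Lemma 2.3(2), with $\sigma=3g$, shows that its girth is at least $5$. So the first four powers of its adjacency matrix have traces $0,180,0,1620$.

Since $\operatorname{rank}NS=20$, the eigenvalue $2$ has multiplicity at least $16$. Remove $5$ and sixteen $2$'s from the spectrum. The other $19$ eigenvalues have power sums $-37,91,-253,739$, the same as $(-1)^{10}(-3)^9$. Therefore $\sum(\lambda+1)^2(\lambda+3)^2=0$ over them, and the spectrum is $5^12^{16}(-1)^{10}(-3)^9$.

The only graph with this spectrum is the Sylvester graph, which is vertex-transitive ([BH], [BCN, §13.1]). So there are at least $36\cdot30/12=90$ subgraphs $\Sigma$, and Lemma 2.5 applies.

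## 7. Higher degrees

### 7.1. Valencies

Let $n\ge16$. Since $n\le4g$, there are no triangles, and a quadrangle $F$ can exist only for $n=16$. In that case $F\cdot\Gamma=4$ by Lemma 2.3, and $M\le\binom63=20$ by Lemma 2.4. So we assume that $\Gamma$ has girth at least $5$.

A vertex is *heavy* if its valency exceeds $3$.

**Lemma 7.1.**

1. *All valencies are at most $4$.*
2. *A pentagon has at most two heavy vertices, and none if $n\ge18$.*
3. *If $n\ge20$ and the girth is at least $6$, no two heavy vertices are adjacent.*
4. *If $n\ge22$, there are no heavy vertices.*

*Proof.* We apply Lemma 2.3(1). In the first table, $w$ is supported on a core, its neighbors, and two further neighbors of each of these. By the girth, all these lines are distinct.

| core | weights on the three layers | $\deg w$ |
|---|---|---|
| a vertex with five neighbors | $11/3,\ 5/3,\ 1/3$ | $46/3$ |
| two adjacent heavy vertices | $7/2,\ 3/2,\ 1/4$ | $19$ |
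| a heavy vertex | $9/2,\ 5/2,\ 3/4$ | $41/2$ |

This proves (1), (3) and (4).

For (2), take two sections at each starred vertex of the pentagon and one at each other vertex. A section at a vertex of weight $x$ gets the weight $(x-1)/2$.

| weights along the pentagon | $\deg w$ |
|---|---|
| $\frac15(16^*,13,11,11,13)$ | $89/5$ |
| $\frac13(8^*,7^*,5,5,7^*)$ | $47/3$ |
| $\frac12(4^*,4,5^*,5^*,4)$ | $16$ |

The first row settles $n\ge18$, and the second excludes three consecutive heavy vertices. In the last row we would have $w=h$, so the chosen sections would be disjoint. A section of weight $3/4$ would then have a neighbor $u$ outside the support of $w$. All weights are at least $1/2$, so $w\cdot u\ne1$, a contradiction. ∎

Suppose that $\Gamma$ contains a pentagon. Then $n\le20$, and each trace has five lines.

If $n=18$ or $20$, there is only one trace. Lemma 2.4 gives $M\le j+1$, that is, $M\le3$ or $M\le4$, respectively.

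If $n=16$, at most four traces have one line at each vertex. By (2.3), any other trace comes from a fragment that meets the pentagon in a path of two or three vertices with heavy ends. There is at most one such trace. So $M\le5\cdot3=15$.

From now on, in proving upper bounds, we assume that $\Gamma$ has girth at least $6$.

### 7.2. The case $h^2=16$

We claim that a fragment is determined by one of its edges $uv$ together with the four adjacent lines in it. Then $\operatorname{mult}\le4\cdot3$, and $M\le24$ by Lemma 2.2.

Suppose that $\Sigma\ne\Sigma'$ share these six lines. By Lemma 7.1(1), all valencies of $\Delta=\Sigma\cap\Sigma'$ are at least $2$. So the four adjacent lines have four further neighbors in $\Delta$, distinct by the girth. By Lemma 2.1, it follows that $|\Delta|=10$, and that $\Sigma\smallsetminus\Delta$ and $\Sigma'\smallsetminus\Delta$ are hexagons. They are fibers of one pencil.

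Thus $\Delta$ has twelve edges, and the four new vertices form a path. Let $u'v'$ be its middle edge. With suitable labeling, the six sections in $\Delta$ are a common neighbor $s$ of $u,u'$, a common neighbor $s'$ of $v,v'$, and two adjacent pairs.

By the girth, each adjacent pair meets opposite vertices of both hexagons. Hence so do $s$ and $s'$. With the chains $uv$ and $u'v'$, their height (2.1) is $4-2\cdot\frac32-2\cdot\frac23<0$. This proves the claim.

*Sharpness.* Let $\omega$ be a primitive cube root of unity and $E=\mathbb C/\mathbb Z[\omega]$. On $E\times E$, any two of the curves $x=0$, $y=0$, $y=x$, $y=-\omega x$ have intersection number $1$. Their translates by points of order $2$ give sixteen disjoint smooth rational curves on the Kummer surface.

Together with the sixteen exceptional curves, they form a graph $G_{32}$. In suitable coordinates, it is the incidence graph of the points $(x,y)\in\mathbb F_4^2$ and the *blocks* $y=mx+c$.

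Choose $\lambda\in\mathbb F_4^*$ and a function $\kappa\colon\mathbb F_4\to\mathbb F_2$ with support of odd size. There are $24$ choices. Put $f(x,y)=(-1)^{\operatorname{Tr}(\lambda y)+\kappa(x)}$. On a block, let $f$ be half the sum of its values at the four points; this is $\pm1$.

Since $f$ sums to zero on each set $x=\mathrm{const}$, the sum of $f$ over the neighbors of any vertex $v$ is $2f(v)$. So the set $\{f=1\}$ has product $1$ with every vertex. Lemma 2.5 gives $24$ fragments.

### 7.3. The case $h^2=18$

A fragment $\Sigma$ contains a hexagon, since a cubic graph of girth at least $7$ has at least $22$ vertices. Let $s_i$, $i\in\mathbb Z/6$, be its sections in $\Sigma$. Only opposite sections can be adjacent; let $e$ be the number of adjacent pairs.

The remaining six vertices span a graph $R$ with $3+e$ edges. By (2.2), either $R$ is a hexagon, or $e\le1$ and $R$ consists of $3-e$ trees with at most four vertices each.

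If $R$ is a hexagon, a section outside $\Sigma$ would meet $\Sigma$ twice. So there is only one trace, and $M\le j+1\le3$ by Lemma 2.4. It remains to rule out the possibility that $e\le1$ for every hexagon of $\Sigma$.

**Step 1: there are only two such graphs.** Call a *theta* a pair of vertices joined by three paths of length $3$.

Suppose that $\Sigma$ has a theta with paths $u\,a_ib_i\,v$, $i=1,2,3$. Let $a_i',b_i'$ be the third neighbors of $a_i,b_i$. By the girth and $e\le1$, these six lines are distinct and disjoint. Each meets two of the remaining four vertices $r_0,\dots,r_3$.

By the girth again, the six pairs are distinct, and those of $a_i'$ and $b_i'$ are complementary. Up to relabeling,
$$b_i'\sim r_0,r_i,\qquad a_i'\sim r_j,r_k,\qquad\{i,j,k\}=\{1,2,3\}.$$
Denote this graph by $\Sigma^\theta$.

Suppose now that there is no theta. Then $e=0$, and:

$(*)$ if a vertex of $R$ meets $s_{i-1}$ and $s_{i+1}$, none of its neighbors meets $s_i$.

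By the girth, no vertex of $R$ meets two consecutive sections.

Assume that $R$ has an isolated vertex $z$, meeting, say, the even sections. No other vertex or edge of $R$ meets two even sections.

- If the trees have sizes $1,2,3$, one end of the two-vertex tree meets two odd sections $s_{i\pm1}$. The other end meets $s_{i+3}$ and $s_i$, contrary to $(*)$.
- If the sizes are $1,1,4$, the second isolated vertex meets the odd sections. Each leaf of the large tree meets sections of both parities, so its neighbor meets none. This tree is a star, and its center forms a theta with $z$.

Hence $R$ consists of three edges, and its vertices meet six distinct pairs of sections. Some vertex meets a pair $s_{i\pm1}$. By $(*)$, the neighbor of any such vertex meets $s_{i+2}$ and $s_{i+4}$.

A vertex meeting an opposite pair other than $s_i,s_{i+3}$ would now close a pentagon. Vertices meeting opposite pairs can only be adjacent to each other, so there are none. This determines the graph. It is the Pappus graph, that is, the incidence graph of the points of $\mathbb F_3^2$ and the blocks $y=mx+c$.

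**Step 2: neither graph lies on $X$.** Equip $V=\mathbb F_2^\Sigma$ with the quadratic form $q(\xi)=\xi^2/2\bmod2$. Let $V_0$ be the radical of its bilinear form. We check below that:

- $\dim V_0=4$ and $q|_{V_0}=0$;
- no nonempty set of lines in $V_0$ is divisible by $2$ in $NS(X)$;
- $V/V_0$ has Arf invariant $1$.

These properties are contradictory. By the second, $V$ embeds in $H^2(X;\mathbb F_2)$. By dimension, its image is $V_0^\perp$. But $V_0^\perp/V_0$ has the same Arf invariant as $H^2(X;\mathbb F_2)$, which is $0$.

*The Pappus graph.* The radical is spanned by the unions of two sets $x=\mathrm{const}$ and the unions of two parallel classes of blocks. Its nonzero elements are sets of six disjoint lines, whose halves would have odd square, and $12$-cycles, which are primitive.

To compute $\sum(-1)^{q(\xi)}$, sum first over the sets of points. Only those sets of blocks survive that cover each point an odd number of times. They consist of one or three parallel classes, so they have odd size. The sum is negative, and the Arf invariant is $1$.

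*The graph $\Sigma^\theta$.* The cyclic permutation of the indices splits $V$ into its invariant part $V'$ and an orthogonal complement $V''$ of dimension $10$.

The space $V'$ is spanned by the radical vectors $u+\sum a_i'$ and $r_0+\dots+r_3$, together with $u$, $\sum a_i$, $\sum b_i$, $\sum b_i'$, $r_0$, $v$. Modulo $2$, these last six form the diagram $\mathbf E_6$, whose Arf invariant is $1$.

A radical vector of $V''$ has equal coefficients at $a_i,b_i,a_i',b_i',r_i$ for each $i$, so this radical has dimension $2$. The quotient has dimension $8$ and an isometry of order $3$ without nonzero fixed vectors. The number of zeros of $q$ on it is thus $1\bmod3$. It is therefore $136$ rather than $120$, and the Arf invariant of the quotient is $0$.

The nonzero elements of $V_0$ are nine $10$-cycles, four sets of square $-4$, and two sets of four disjoint lines. The first two kinds are not divisible by $2$. Half of a set of the last kind would be a conic having negative product with four lines, which is impossible.

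This completes the proof that $M\le3$.

*Sharpness.* In $G_{32}$, the points with $xy\ne0$ and the blocks with $mc\ne0$ form three hexagons, given by $xy=c^2/m=\mathrm{const}$. The points $(0,c)$ and the blocks $y=c$, with $c\ne0$, are six sections, adjacent in pairs. These sections and any two of the hexagons form a set as in Lemma 2.5.

### 7.4. The case $h^2=20$

Let $\Sigma\ne\Sigma'$ be fragments. A vertex that is trivalent in $\Sigma\smallsetminus\Sigma'$ would meet a line of $\Sigma'\smallsetminus\Sigma$. Both would be heavy, contrary to Lemma 7.1(3). So both differences are unions of cycles, which are fibers of one pencil $F'$. The third neighbor in $\Sigma$ of a vertex of $\Sigma\smallsetminus\Sigma'$ is a section. It also meets $\Sigma'\smallsetminus\Sigma$, so it is heavy.

Let a third fragment $\Sigma''$ give a pencil $F''$ in the same way. If $F''\ne F'$, then $F'\cdot F''>0$, and some line of $\Sigma'\smallsetminus\Sigma$ meets some $v\in\Sigma\smallsetminus\Sigma''$. Then $v$ is heavy and has a heavy neighbor, which is impossible.

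So all fragments have the same trace with respect to $F'$, and $M\le j+1\le4$.

*Sharpness.* In §6.2, take the five sections $a_j$ and any three of the four pentagons. Then apply Lemma 2.5.

### 7.5. The cases $h^2=22$, $24$, $28$

By Lemmas 2.1 and 7.1(4), we have $M\le1$ for all $n\ge22$. It remains to construct the examples, using Lemma 2.5.

For $n=24$, take in $G_{32}$ the points with $x\ne0$ and the blocks with $m\ne0$.

For $n=28$, take the elliptic modular $K3$-surface of $\Gamma_1(7)$. It has three heptagonal fibers and seven disjoint torsion sections $d_i$, $i\in\mathbb Z/7$. The vanishing of (2.1) forces the contributions $6/7$, $10/7$, $12/7$. So the $28$ curves form the Coxeter graph
$$d_i\sim a_i,b_i,c_i,\qquad a_i\sim a_{i+1},\quad b_i\sim b_{i+2},\quad c_i\sim c_{i+3},$$
which is cubic.

For $n=22$, delete $a_0$ and $d_0$ from this graph, and replace eight of the other curves with the four sums
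$$a_1+a_2,\qquad a_6+d_6,\qquad b_0+b_5,\qquad c_0+c_4 .$$
The resulting $22$ roots form a cubic graph. Put
$$Z=4(a_2+d_6+b_5+c_4)+a_3+b_3+b_6+d_4,$$
and let $\bar Z$ be its image under $i\mapsto-i$. The class $Z-\bar Z-7(a_1+a_6+b_0+c_0)$ is orthogonal to the $22$ roots and has product $14$ with each of $a_1,a_6,b_0,c_0$.

Hence these last four classes cease to be algebraic in a very general small deformation preserving the $22$ roots. Each of the four sums stays effective and can no longer decompose, so it becomes a smooth rational curve.

### 7.6. The cases $h^2=26$ and $h^2\ge30$

Suppose that a fragment $\Sigma$ exists. Since $n\le4g$, its girth is at least $7$ for $n=26$ and at least $8$ for $n\ge30$.

Let $n\ge30$. An edge and its four neighbors form a diagram $\tilde{\mathbf D}_5$, giving a pencil of degree $8$ with eight sections in $\Sigma$. These send at most $16$ edges to the remaining $n-14\ge16$ vertices. By (2.2), those vertices form two octagons. Then $\dim F^\perp/F\ge5+7+7>18$, a contradiction.

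Let $n=26$. A cubic graph of girth at least $8$ has at least $30$ vertices, so $\Sigma$ contains a heptagon. Its seven sections are disjoint and send $14$ edges to the remaining $12$ vertices. By (2.2), these vertices form a second heptagon and a tree on five vertices. The tree is a chain, because a fiber containing $\mathbf D_5$ has degree at least $8$.

Let $s,s'$ be the sections at the first vertex of the chain, and $s''$ the section at the fourth. By the girth, $s$ and $s'$ are at distance $3$ on both heptagons. So $s-s'$ has height $4/7$.

No two sections are at distance $1$ on both heptagons. Hence the heptagons contribute either $16/7$ or at least $18/7$ to any height. The chain contributes $3/2$ for $s-s''$ and for $s'-s''$. Since heights are nonnegative, both of these differences have height $3/14$.

A triangle with squared sides $4/7$, $3/14$, $3/14$ is nondegenerate. Therefore $\dim F^\perp/F\ge6+6+5+2>18$. This contradiction completes the proof of Theorem 1.2. ∎
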